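\documentclass[12pt]{article}

\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{\sc Remark}

\newcommand{\bbox}{\ \hfill\rule[-1mm]{2mm}{3.2mm}\par\medskip}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\Y}{\mathcal{Y}}
\newcommand{\OO}{\mathcal{O}}
\DeclareMathOperator{\Cycl}{Cycl}
\DeclareMathOperator{\Hopf}{Hopf}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\Cs}{Cs}
\DeclareMathOperator{\Sn}{Sn}
\DeclareMathOperator{\re}{Re}

\title{{\sc Infinite cyclicity in the generalized Hopf bifurcation and the inverse integrating factor}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
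We study how many limit cycles can bifurcate from a degenerate focus of a planar analytic vector field under arbitrary analytic perturbations. Garc\'{\i}a, Giacomini and Grau bounded this cyclicity from below by means of the vanishing multiplicity $m$ of an inverse integrating factor, and left its finiteness open. We prove that the cyclicity is infinite for every degenerate focus with an analytic inverse integrating factor, with the possible exception of one explicit family of order three. The reason is that such a focus is a limit of centers. We also determine exactly which nilpotent foci are limits of centers.

Moreover, we show that the known lower bounds are never attained at a degenerate focus. A focus of order $d\geq 3$ without characteristic directions has cyclicity at least $(m-1)/2+\mathcal{H}(d-1)$, where $\mathcal{H}$ is the Hilbert number. A nilpotent focus with Andreev number $n$ has cyclicity at least $(m+3n)/2-2$.
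\end{abstract}

{\small\noindent 2020 {\it Mathematics Subject Classification:} 37G15, 37G10, 34C07.}

\section{Introduction and statement of the results}

Let
\begin{equation}\label{eq1}
\dot x=P(x,y),\qquad \dot y=Q(x,y)
\end{equation}
be a real analytic system near the origin $p_0$. We identify it with the vector field $\X_0=P\partial_x+Q\partial_y$ and with the form $\omega_0=P\,dy-Q\,dx$. Throughout, $p_0$ is a {\em focus}: in one of the two directions of time, every nearby orbit tends to $p_0$ while its polar angle tends to infinity. The focus is {\em degenerate} if $\det D\X_0(p_0)=0$. Its {\em order} $d$ is the lowest degree in the Taylor series of $(P,Q)$.

An analytic perturbation of (\ref{eq1}) is a family
\begin{equation}\label{eq2}
\dot x=P(x,y)+\bar P(x,y,\varepsilon),\qquad \dot y=Q(x,y)+\bar Q(x,y,\varepsilon),
\end{equation}
where $\varepsilon\in\R^p$ and $\bar P,\bar Q$ are analytic near the origin of $\R^2\times\R^p$ and vanish for $\varepsilon=0$. As in \cite{GGG}, the {\em cyclicity} takes all such families into account. Thus $\Cycl(\X_0)$ is the supremum of the integers $N$ for which some family (\ref{eq2}) has, along a sequence $\varepsilon\to0$, at least $N$ limit cycles that tend to $p_0$. We write $\Cycl^{[s]}(\X_0)$ if only perturbations of {\em subdegree} at least $s$ are allowed, that is, $(\bar P,\bar Q)=\OO(\|(x,y)\|^s)$.

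An {\em inverse integrating factor} of (\ref{eq1}) is a function $V_0\not\equiv0$ with $\X_0V_0=V_0\,{\rm div}\X_0$; equivalently, $\omega_0/V_0$ is closed. Garc\'{\i}a, Giacomini and Grau \cite{GGG} studied foci without characteristic directions and nilpotent foci. In (generalized) polar coordinates such a focus becomes a limit cycle $r=0$ of an equation over a cylinder. That equation has a smooth inverse integrating factor, whose {\em vanishing multiplicity} $m$ on $r=0$ equals the multiplicity of the limit cycle. Their main results \cite[Theorems 1 and 10]{GGG} are the bounds
\begin{equation}\label{old}
\Cycl(\X_0)\geq\frac{m+d}{2}-1 \qquad\mbox{and}\qquad \Cycl(\X_0)\geq\frac{m+n}{2}-1,
\end{equation}
the first without characteristic directions and the second for a nilpotent focus with Andreev number $n$. Here $m$ and $d$ are odd in the first case, and $m+n$ is even in the second. For a non-degenerate focus the first bound is an equality. They also proved that the exact number is $\lfloor (m-1)/2\rfloor$ for perturbations that do not lower the (weighted) order. They left open whether the cyclicity of a degenerate focus is finite.

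Upper bounds for families in which the singular point stays nilpotent and monodromic are given in \cite{HR}; see also \cite{AG}. Limit cycles obtained by splitting a nilpotent point appear in \cite{DRS,LL}. A recent manuscript \cite{OAI} claims that the Hilbert numbers are finite. Relying on it, Gulkanov \cite[Theorem 2.4]{Gu} obtains a bound valid for all smooth perturbations of suitably generic smooth fields with a zero of prescribed order. We use neither of these two results.

We answer the finiteness question in the negative. In fact, when $V_0$ is analytic, infinite cyclicity is the rule (Theorem \ref{thV}). The family producing $N$ limit cycles depends on $N$, so there is no conflict with the finite cyclicity conjecture of \cite{Rou}, which concerns one family at a time. Our arguments rest on the following notions.

\begin{definition}\label{def}
{\rm We say that a sequence of analytic germs at the origin converges if each Taylor coefficient converges. A {\em weak focus of order at least} $N\geq1$ is a singular point with eigenvalues $\pm i\beta\neq0$ whose displacement function is $\OO(r^{2N+1})$; non-degenerate centers are included. We denote by $\Hopf(\X)$ the supremum of the $N$ for which $\X$ is a limit of germs having such a point at the origin. We call $\X$ a {\em limit of centers} if it is a limit of germs with a non-degenerate center at the origin.}
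\end{definition}

The classical Hopf bifurcation gives $\Cycl(\X)\geq\Hopf(\X)$, see Lemma \ref{lemhopf}. Hence a limit of centers has infinite cyclicity.

Subsections \ref{s11} and \ref{s12} deal with the two types of degenerate foci studied in \cite{GGG}. Subsection \ref{s13} deals with arbitrary degenerate foci and says what remains open. Section \ref{s2} collects general lemmas, and the theorems are proved in Section \ref{s3}.

\subsection{A focus without characteristic directions}\label{s11}

Let $p_d,q_d$ be the terms of degree $d$ of $P,Q$. The focus has {\em no characteristic directions} if $xq_d-yp_d$ has no real zero other than the origin. The Hilbert number $\mathcal{H}(D)$ is the supremum of the number of limit cycles of polynomial fields of degree at most $D$.

\begin{theorem}\label{thdeg}
Let the origin of {\rm(\ref{eq1})} be a focus of order $d\geq3$ without characteristic directions and with vanishing multiplicity $m$.
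\begin{itemize}
\item[{\rm(i)}] $\Cycl(\X_0)\geq (m-1)/2+\mathcal{H}(d-1)$.
\item[{\rm(ii)}] If $P$ and $Q$ have a common analytic factor vanishing at the origin, then $\Cycl^{[d-1]}(\X_0)=\infty$.
\item[{\rm(iii)}] For all odd $d\geq3$ and $m\geq1$ there is a polynomial system with such a focus for which $P$ and $Q$ are coprime and $\Cycl(\X_0)=\infty$.
\end{itemize}
\end{theorem}

\begin{remark}
{\rm The first bound in (\ref{old}) has $(d-1)/2$ in place of $\mathcal{H}(d-1)$. Since $\mathcal{H}(2)\geq4$ \cite{Shi} and $\mathcal{H}(D+1)\geq\mathcal{H}(D)+1$ \cite{GS}, that bound is never attained when $d\geq3$. By Lundberg's estimate \cite[Theorem 1]{Lu}, statement (i) gives
\[ \Cycl(\X_0)\geq\frac{m-1}{2}+\Big\lfloor\frac{d-1}{12}\Big\rfloor^4\qquad\mbox{for } d\geq25. \]
The rescaling behind (i) is also used in \cite[Section 1.4]{Gu}, for a different purpose.}
\end{remark}

\begin{example}
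{\rm Let $\varrho=x^2+y^2$ and let $d\geq3$, $m\geq1$ be odd. The system
\[ \dot x=\varrho^{(d-1)/2}\big(-y+x\varrho^{(m-1)/2}\big),\qquad \dot y=\varrho^{(d-1)/2}\big(x+y\varrho^{(m-1)/2}\big) \]
gives $dr/d\theta=r^m$. By \cite{GGG} it has $\Cycl^{[d]}=(m-1)/2$, while by (ii) it has $\Cycl^{[d-1]}=\infty$. So the restriction on the subdegree in \cite[Theorem 1(ii.2)]{GGG} cannot be relaxed by even one unit, for any $d$ and $m$.}
\end{example}

\subsection{A nilpotent focus}\label{s12}

Suppose that $D\X_0(p_0)$ is nilpotent and nonzero. By \cite[Theorem 4]{Lo}, see also \cite{SZ}, a real analytic change of coordinates and multiplication by a unit bring (\ref{eq1}) to the Li\'enard form
\begin{equation}\label{lie}
\dot x=y-F(x),\qquad \dot y=-G'(x),\qquad F(0)=G(0)=0 .
\end{equation}
By Andreev's monodromy criterion, see \cite[Theorem 6]{GGG}, and a further change of the variable $x$, we may assume that
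\begin{equation}\label{nf}
G(x)=\frac{x^{2n}}{2n},\qquad F(x)=\sum_{i\geq n}a_ix^i,\qquad na_n^2<4,
\end{equation}
where $n\geq2$ is the {\em Andreev number}. We define
\[ k=\gcd\big(\{2n\}\cup\{i:a_i\neq0\}\big),\qquad
\delta=\frac12\sum_{\zeta^{2n}=1,\ \zeta\neq1}\Big(\ord\big(F(x)-F(\zeta x)\big)-1\Big). \]
The number $\delta$ is finite if and only if $k=1$. In that case it is the $\delta$--invariant of the plane branch $x\mapsto(G(x),F(x))$. Let $\mathcal{L}(n)$ be the supremum of the number of limit cycles of polynomial systems (\ref{lie}) with $\deg F\leq n-1$ and $\deg G\leq 2n-1$.

\begin{theorem}\label{thnil}
Let the origin of {\rm(\ref{eq1})} be a nilpotent focus with Andreev number $n$ and vanishing multiplicity $m$.
\begin{itemize}
\item[{\rm(i)}] $\Cycl(\X_0)\geq\Hopf(\X_0)\geq(m+3n)/2-2$. Moreover, $\Cycl(\X_0)\geq\lfloor (m-1)/2\rfloor+\mathcal{L}(n)$.
\item[{\rm(ii)}] If $k>1$, then $\X_0$ is a limit of centers and $\Cycl(\X_0)=\infty$.
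\item[{\rm(iii)}] If $k=1$, then $\Hopf(\X_0)\leq\delta<\infty$. In particular, $\X_0$ is not a limit of centers.
\item[{\rm(iv)}] Given $n\geq2$ and $m\geq1$ with $m+n$ even, a nilpotent focus with these invariants and with $k>1$ exists if and only if $\gcd(n,m-1)>1$.
\end{itemize}
\end{theorem}

\begin{remark}
{\rm The first bound in (i) exceeds the second bound in (\ref{old}) by $n-1$. For $n=2$ and $a_2\neq0$ one has $\delta=m/2+1$, so the bounds for $\Hopf(\X_0)$ in (i) and (iii) coincide. For $n=m=2$ this agrees with the two limit cycles found in \cite{DRS}. Even values of $k$ correspond to centers, in accordance with the reversibility theorem of Berthier and Moussu \cite{BM}. Statement (ii) shows what the odd values $k>1$ mean.}
\end{remark}

\begin{example}\label{exone}
{\rm The system $\dot x=y-x^3$, $\dot y=-x^5$ has a focus with $n=k=3$ and $m=1$, for which (\ref{old}) guarantees one limit cycle. Fix $N$ and consider the one--parameter perturbation
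\[ \dot x=y-A+xK,\qquad \dot y=-\tfrac13(A+\varepsilon^3)\,\partial_xA+yK, \]
where $A=x^3+\varepsilon x^2$ and $K=\sum_{i=0}^N b_i\,\varepsilon^{2(N+1-i)}x^{2i}$. Put $x=\varepsilon u$, $y=\varepsilon^3v$ and $a=u^3+u^2$. After rescaling time we get
\[ (\dot u,\dot v)=\big(v-a,\,-\tfrac13(a+1)a'\big)+\varepsilon^{2N}\sum_{i=0}^N b_iu^{2i}\,(u,v). \]
The first term has a non-degenerate center, since its form is the pull--back by $(a(u),v)$ of a non-singular form. By Lemma \ref{lemvar}, the first variation of the displacement is $\sum b_iM_i(r)$, where $M_i$ has order exactly $2i+1$. For suitable $b_i$ it changes sign $N$ times. Hence, for every small $\varepsilon\neq0$, there are at least $N$ limit cycles surrounding the origin, and they tend to it as $\varepsilon\to0$.}
\end{example}

\subsection{A focus with an analytic inverse integrating factor}\label{s13}

Our main result allows characteristic directions. We call a focus with an analytic inverse integrating factor $V_0$ {\em exceptional} if its order is $3$ and the curve $V_0=0$ in $\C^2$ consists of exactly four branches, all smooth and with non-real tangents.

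\begin{theorem}\label{thV}
Let the origin of {\rm(\ref{eq1})} be a degenerate focus. Then $\X_0$ is a limit of centers, and $\Cycl(\X_0)=\infty$, in each of the following cases.
\begin{itemize}
\item[{\rm(i)}] There is an analytic inverse integrating factor near the origin, and the focus is not exceptional.
\item[{\rm(ii)}] $P$ and $Q$ have a common analytic factor vanishing at the origin.
\item[{\rm(iii)}] $\omega_0=U\,\Phi^*\eta$, where $U$ is a unit, $\eta$ is an analytic $1$--form, and $\Phi:(\R^2,0)\to(\R^2,0)$ is analytic with $\det D\Phi(0)=0$.
\end{itemize}
For each $N$, the $N$ limit cycles can be produced by a polynomial perturbation of degree at most $2N+1$ that keeps the origin singular, and they surround the origin.
\end{theorem}

Together with the non-degenerate case of \cite{GGG}, this gives the exact value of the cyclicity.

\begin{corollary}
Let the origin be a focus of order $d\neq3$ with an analytic inverse integrating factor. Then $\Cycl(\X_0)=(m-1)/2$ if the focus is non-degenerate, and $\Cycl(\X_0)=\infty$ otherwise.
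\end{corollary}

\begin{example}
{\rm A homogeneous system with a focus has the inverse integrating factor $xq_d-yp_d$. So every homogeneous focus of degree $d\geq5$ has infinite cyclicity. The same holds for all the degenerate foci of \cite[Examples 4 and 15]{GGG}, whose inverse integrating factors are polynomial and not of the exceptional type.}
\end{example}

\begin{remark}
{\rm Two questions remain open. First, we do not know whether every exceptional focus has infinite cyclicity. Remark \ref{remtwo} shows where our construction stops. Second, for a nilpotent focus with $k=1$ we bound the order of the nearby weak foci, but not the total number of limit cycles. We expect that number to be bounded. By Theorem \ref{thnil}(i), a proof for even one such focus would imply $\mathcal{L}(n)<\infty$, which is a case of the finiteness part of Hilbert's sixteenth problem.}
\end{remark}

\section{Equations over a cylinder and limits of centers}\label{s2}

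For $n\geq1$ let $(\Cs\theta,\Sn\theta)$ be the solution of $x'=-y$, $y'=x^{2n-1}$ through $(1,0)$, and let $T$ be its period. In the coordinates $x=r\Cs\theta$, $y=r^n\Sn\theta$ we have $dx\wedge dy=r^n\,dr\wedge d\theta$ and
\[ E:=x\partial_x+ny\partial_y=r\partial_r . \]
We consider fields that satisfy, for some integer $e\geq0$,
\begin{equation}\label{pol}
\dot r=\OO(r^{e+1}),\qquad \dot\theta=r^e\big(\Theta(\theta)+\OO(r)\big),\qquad \Theta(\theta)\neq0\ \mbox{ for all }\theta .
\end{equation}
This holds with $n=1$, $e=d-1$ when there are no characteristic directions, in particular at a weak focus. It holds with $e=n-1$ for (\ref{lie})--(\ref{nf}), where $\Theta=-1+na_n\Cs^n\theta\,\Sn\theta$.

The orbits solve an analytic equation $dr/d\theta=\mathcal{F}(r,\theta)$, whose displacement function is $\Delta(r_0)=r(T;r_0)-r_0$. For a focus, $m$ is the order of $\Delta$ at $0$ \cite[Corollary 24]{GGG}, and $m\equiv e+1\pmod 2$. We shall use that a limit cycle of odd multiplicity persists under small analytic perturbations, because the displacement function changes sign at it.

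\begin{lemma}\label{lemvar}
Let $\mathcal{F}$ depend analytically on a parameter $\tau$, with $\partial_\tau\mathcal{F}=K(\theta,\tau)r^j+\OO(r^{j+1})$ and $j\geq1$. Suppose that $K$ does not change sign and that $K(\cdot,\tau)\not\equiv0$ for each $\tau$. Then $\partial_\tau\Delta=c(\tau)r^j+\OO(r^{j+1})$, where $c(\tau)\neq0$ has the sign of $K$.
\end{lemma}
{\em Proof.} The variational equation gives
\[ \partial_\tau\Delta(r_0)=\int_0^T\partial_\tau\mathcal{F}\,\exp\Big(\int_\theta^T\partial_r\mathcal{F}\,d\sigma\Big)d\theta , \]
evaluated along the solution $r(\theta;r_0)$. This solution equals $u(\theta)r_0+\OO(r_0^2)$ with $u>0$. \bbox

The next lemma is the usual unfolding of a multiple focus, as in \cite{GGG}.

\begin{lemma}\label{lemunf}
Let $\X$ satisfy {\rm(\ref{pol})} and $\Delta=\OO(r^m)$, where $m\geq1$ and $m\equiv e+1\pmod2$. There are arbitrarily small $b_i$ such that
\[ \X+\sum_{e\leq 2i\leq m+e-1}b_i\,x^{2i}E \]
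has at least $\lfloor (m-1)/2\rfloor$ limit cycles of odd multiplicity, surrounding the origin and arbitrarily close to it.
\end{lemma}
{\em Proof.} The added terms do not change $\dot\theta$. We have
\[ \partial_{b_i}\mathcal{F}=r^j\,\frac{\Cs^{2i}\theta}{\Theta(\theta)}+\OO(r^{j+1}),\qquad j=2i+1-e, \]
and $j$ runs over the positive integers among $m,m-2,m-4,\dots$ By Lemma \ref{lemvar}, the coefficient of $r^j$ in $\Delta$ is strictly monotone in $b_i$, and the lower coefficients do not depend on $b_i$.

First make the coefficient of $r^m$ nonzero, and choose a small $r_0>0$ where $\Delta$ has its sign. Then give the coefficient of $r^{m-2}$ the opposite sign, by a change so small that $\Delta(r_0)$ keeps its sign, and choose $r_1\in(0,r_0)$ where $\Delta$ has the new sign. Continuing in this way, we get $\lfloor(m-1)/2\rfloor$ changes of sign of the analytic function $\Delta$. \bbox

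\begin{lemma}\label{lemhopf}
If $\Hopf(\X)\geq N\geq1$, there are arbitrarily small polynomial fields $\mathcal{R}$ of degree at most $2N+1$, with $\mathcal{R}(0)=0$, such that $\X+\mathcal{R}$ has at least $N$ limit cycles surrounding the origin and arbitrarily close to it. In particular, $\Cycl(\X)\geq\Hopf(\X)$.
\end{lemma}
{\em Proof.} Being a weak focus of order at least $N$ depends only on the $2N$--jet. So we obtain such a point at the origin by adding to $\X$ an arbitrarily small polynomial field of degree at most $2N$. Now apply Lemma \ref{lemunf} with $n=1$, $e=0$ and $m=2N+1$. The parameters in (\ref{eq2}) are the coefficients of $\mathcal{R}$. \bbox

The following property of rotated families is known, see \cite{GS}.

\begin{lemma}\label{lemrot}
If a polynomial field $\Y$ has at least $N$ limit cycles, then some polynomial field of no larger degree has at least $N$ hyperbolic ones. For $n\geq2$ the same holds within the class of systems defining $\mathcal{L}(n)$.
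\end{lemma}
{\em Proof.} In the first case use the family $\Y_\alpha=\Y+\alpha\Y^\perp$. In the second, replace $F$ by $F+\alpha x$ and write the system as $\dot x=v$, $\dot v=-G'-(F'+\alpha)v$. In both cases $\det(\Y_\alpha,\partial_\alpha\Y_\alpha)$ has constant sign and does not vanish identically on a cycle. So at each of the $N$ cycles the displacement has nonzero derivative in $\alpha$.

For small $\alpha\neq0$, a cycle of odd multiplicity therefore gives one hyperbolic cycle. A cycle of even multiplicity gives two, for one of the signs of $\alpha$. One sign serves for at least half of the cycles of even multiplicity. \bbox

We turn to limits of centers. Three facts follow at once from Definition \ref{def}.
\begin{itemize}
\item $\Hopf(\X)$ and the property of being a limit of centers are invariant under analytic changes of coordinates and multiplication by units.
\item A limit of germs that are limits of centers is itself a limit of centers. We may therefore make successive, arbitrarily small, changes in the data.
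\item If fields converging to $\X$ in $\mathcal{C}^\infty$ near the origin have non-degenerate centers at points tending to the origin, then $\X$ is a limit of centers, by translation.
\end{itemize}

The next lemma uses the classical fact that folds create centers, see \cite{Zo}.

\begin{lemma}\label{lempull}
Let $\eta$ be an analytic $1$--form with $\eta(0)=0$, and let $\Phi:(\R^2,0)\to(\R^2,0)$ be analytic with $\det D\Phi(0)=0$. Then $\Phi^*\eta$ is a limit of centers.
\end{lemma}
{\em Proof.} After a small change of $\Phi$, we may assume that $D\Phi(0)$ has rank one. In suitable linear coordinates $(x,y)$ and $(u,v)$ we then have $\Phi=(q(x,y)+\cdots,\,y+\cdots)$, with $q$ a quadratic form. After another small change, the coefficient $\alpha$ of $x^2$ in $q$ and the coefficient $\beta$ of $v\,dv$ in $\eta$ are nonzero.

For $\varepsilon\neq0$ the form $\eta+\varepsilon\,du$ is non-singular, so it is a unit times an exact form. The same is then true of $\Phi^*(\eta+\varepsilon\,du)$. This form vanishes at the origin and has linear part $d(\beta y^2/2+\varepsilon q)$. For small $\varepsilon$ with $\varepsilon\alpha\beta>0$, the quadratic form $\beta y^2/2+\varepsilon q$ is definite. So the origin is a non-degenerate center. \bbox

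The local model in the next lemma is the slow--fast Hopf point, see \cite{DR}.

\begin{lemma}\label{lemfac}
Let $h$ be an analytic function and $\Y$ an analytic field with $h(0)=0$ and $(\Y h)(0)=0$. Then $h\Y$ is a limit of centers.
\end{lemma}
{\em Proof.} If $\Y(0)=0$, add to $\Y$ a small nonzero constant vector in $\ker dh(0)$. So we may assume $\Y(0)\neq0$ and choose coordinates with $\Y=\partial_x$. The associated form is $h\,dy$, and $h(0)=h_x(0)=0$. After a small change, $h_{xx}(0)\neq0$.

By the Morse lemma with a parameter, $h=\pm\xi(x,y)^2+\varphi(y)$ with $\xi(0)=0$ and $\varphi(0)=0$. Thus $h\,dy$ is the pull--back of $(\pm u+\varphi(v))\,dv$ by $(\xi^2,y)$, and Lemma \ref{lempull} applies. \bbox

The last lemma will give centers of Darboux type. It uses Calabi's theorem \cite{Ca}: if two quadratic forms on a real vector space of finite dimension at least $3$ have no common nonzero zero, then some linear combination of them is positive definite.

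\begin{lemma}\label{lemquad}
Let $s\geq3$, let $\kappa_1,\dots,\kappa_s\in\C$, and let $\ell_1,\dots,\ell_s:\R^2\to\C$ be invertible $\R$--linear maps. After an arbitrarily small change of the $\kappa_i$ and $\ell_i$, there are $z_1,\dots,z_s\in\C\setminus\{0\}$ such that
\[ \sum_{i}\re(\kappa_iz_i\ell_i)=0\qquad\mbox{and}\qquad q_z:=\sum_i\re(\kappa_iz_i^2\ell_i^2)\ \mbox{ is definite.} \]
\end{lemma}
{\em Proof.} We may assume that all $\kappa_i\neq0$. Each map $z_i\mapsto\re(\kappa_iz_i\ell_i)$ is then an isomorphism from $\C$ onto the real linear forms. So the first condition defines a real subspace $L\subset\C^s$ of dimension $2s-2\geq4$, on which no $z_i$ vanishes identically. Write
\[ q_z=A(z)(x^2+y^2)+B(z)(x^2-y^2)+C(z)\,xy . \]
Every real linear combination of $B$ and $C$ has the form $\re\sum\alpha_iz_i^2$. It is therefore nonpositive on a real subspace of dimension $s$. That subspace meets $L$ nontrivially, because $s+(2s-2)>2s$. By Calabi's theorem there is $z\in L\setminus\{0\}$ with $B(z)=C(z)=0$. If $A(z)\neq0$, then $q_z$ is definite.

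Suppose that $A(z)=0$, so that $q_z=0$, and that, say, $z_1\neq0$. Put $\kappa_1z_1\ell_1=\xi+i\eta$ and $1/\kappa_1=a+ib$. The real linear forms $\xi,\eta$ are independent, and the first term of $q_z$ is
\[ a(\xi^2-\eta^2)-2b\,\xi\eta . \]
Vary $a$, $b$ and $\eta$ with $\xi$ and $z$ fixed. This changes $\kappa_1$ and $\ell_1$ and preserves the first condition. The image of the derivative contains $\xi^2-\eta^2$, $\xi\eta$ and $(a\eta+b\xi)^2$, and these span all quadratic forms. Hence an arbitrarily small change makes $q_z$ definite.

Finally, definiteness is an open condition, so we can move $z$ inside $L$ to make all $z_i\neq0$. \bbox

\begin{remark}\label{remtwo}
{\rm The lemma fails for $s=2$. If $\ell_1=\ell_2$ and $\kappa_1\kappa_2(\kappa_1+\kappa_2)\neq0$, then on $L\setminus\{0\}$ the form $q_z=\re\big((\kappa_1^{-1}+\kappa_2^{-1})(\kappa_1z_1\ell_1)^2\big)$ has negative determinant. This persists under small changes of the data, and it is the reason for the exception in Theorem \ref{thV}.}
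\end{remark}

\section{Proofs of the results}\label{s3}

\subsection*{Proof of Theorem \ref{thdeg}.}

(i) Let $N\leq\mathcal{H}(d-1)$ be an integer. By Lemma \ref{lemrot} there is a field $\Y$ of degree at most $d-1$ with $N$ hyperbolic limit cycles. Lemma \ref{lemunf} gives a field $\X_1$ with $(m-1)/2$ arbitrarily small limit cycles of odd multiplicity. It differs from $\X_0$ by small terms of degrees between $d$ and $m+d-1$. Put
\[ \X_\tau(x,y)=\X_1(x,y)+\tau^{2d-1}\,\Y(x/\tau^2,y/\tau^2). \]
The added coefficients are $\OO(\tau)$, so the cycles of $\X_1$ persist for small $\tau>0$. In the variables $(x,y)/\tau^2$ the field is $\tau^{2d-3}(\Y+\OO(\tau))$ on compact sets, because $\X_1$ has order $d$. So there are $N$ further limit cycles, at distance $\OO(\tau^2)$ from the origin. All the perturbations used are polynomial of degree at most $m+d-1$, and (i) follows.

\medskip

(ii) Write $\X_0=h\Y$, where $\Y=Y_1\partial_x+Y_2\partial_y$ and $a=\ord h\geq1$. The leading form of $h$ divides $xq_d-yp_d$, so $a\geq2$. Since $q_d(1,0)\neq0$, the function $Y_2(x,0)$ has order exactly $d-a$. For small $\sigma>0$ put $p=(\sigma,0)$ and
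\[ \tilde h=h+x^{a-2}(\alpha x+\beta y). \]
The condition $\tilde h(p)=0$ gives $\alpha=-h(p)/\sigma^{a-1}=\OO(\sigma)$. The condition $(\Y\tilde h)(p)=0$ reads
\[ (\Y h)(p)+(a-1)\alpha\,\sigma^{a-2}Y_1(p)+\beta\,\sigma^{a-2}Y_2(p)=0 . \]
The first two terms are $\OO(\sigma^{d-1})$, and the coefficient of $\beta$ has order exactly $d-2$. So there is a solution $\beta=\OO(\sigma)$.

By Lemma \ref{lemfac}, the germ of $x^{-d}\tilde h\Y$ at $p$ is a limit of centers. Given $N$, Lemma \ref{lemhopf} provides arbitrarily small polynomial fields $\mathcal{R}$ of degree at most $2N+1$ such that $\tilde h\Y+x^d\mathcal{R}$ has $N$ limit cycles arbitrarily close to $p$. This is a perturbation of $\X_0$ of subdegree at least $d-1$, with parameters $\alpha$, $\beta$ and the coefficients of $\mathcal{R}$. Letting $\sigma\to0$, we get $\Cycl^{[d-1]}(\X_0)\geq N$.

\medskip

(iii) Put $\varrho=x^2+y^2$, $a=(m+d)/2-1$, $g=x^{d-1}+2y^{d-1}$ and
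\[ \omega_0=\varrho\,dg-a\,g\,d\varrho+\varrho^a(d\varrho+x\,dy-y\,dx)=\varrho^{a+1}\,d\Big(\frac{g}{\varrho^a}+\log\varrho+\theta\Big). \]
The part of degree $d$ of $\omega_0$, evaluated on $x\partial_x+y\partial_y$, equals $2\varrho^{a+1}$ if $m=1$ and $(1-m)\varrho g$ if $m>1$. So the order is $d$ and there are no characteristic directions.

A common linear factor of $p_d$ and $q_d$ would divide this polynomial. But on the complex lines $\varrho=0$ the part of degree $d$ is $-a\,g\,d\varrho\neq0$. If $m>1$, on the lines $g=0$ it is $\varrho\,dg\neq0$. Hence $p_d,q_d$ are coprime, and so are $P,Q$.

The first integral above shows that $r_1=r(2\pi;r_0)$ satisfies
\[ r_1^{1-m}+2\log r_1+2\pi=r_0^{1-m}+2\log r_0 . \]
So $r_1-r_0$ has order exactly $m$, and the origin is a focus with vanishing multiplicity $m$. The inverse integrating factor $\varrho^{a+1}$ has only two branches. Theorem \ref{thV}(i), whose proof does not use the present theorem, gives $\Cycl(\X_0)=\infty$. \bbox

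\subsection*{Proof of Theorem \ref{thnil}.}

We first check that $m$ can be computed in the coordinates (\ref{lie})--(\ref{nf}). In \cite{GGG}, $m$ is the order of the displacement along a smooth curve, namely the $x$--axis of the coordinates used there. That curve is tangent to the kernel of the linear part, and the component of the field transverse to it has order $2n-1$.

In our coordinates it is a graph $y=\phi(x)$ for which $x^{2n-1}+\phi'(\phi-F)$ has order $2n-1$. This forces $\phi=\OO(x^n)$. On the cylinder the curve is then an analytic transversal to $r=0$, regularly parametrized by $x$. So $m$ is the order of the function $\Delta$ of (\ref{lie})--(\ref{nf}).

The next lemma is known, compare \cite{AG}.

\begin{lemma}\label{lemodd}
Consider {\rm(\ref{lie})--(\ref{nf})} with any $n\geq1$. If $F$ is even, then $\Delta\equiv0$. Otherwise $\ord\Delta=j-n+1$, where $j$ is the least odd index with $a_j\neq0$.
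\end{lemma}
{\em Proof.} Let $F_e$ and $F_o$ be the even and odd parts of $F$. For $\tau\in[0,1]$ let $\X^\tau$ be the system with $F_e+\tau F_o$ in place of $F$. It satisfies (\ref{pol}). For $\tau=0$ it is reversible under $x\mapsto-x$, so $\Delta\equiv0$. Moreover,
\[ \partial_\tau\mathcal{F}=\frac{\det(\partial_\tau\X^\tau,\X^\tau)}{r^n\dot\theta^2}=\frac{x^{2n-1}F_o(x)}{r^n\dot\theta^2}
=a_j\,\frac{\Cs^{2n-1+j}\theta}{\Theta^2}\,r^{j-n+1}+\OO(r^{j-n+2}). \]
Since $2n-1+j$ is even, we can apply Lemma \ref{lemvar} and integrate in $\tau$. \bbox

For our focus, therefore,
\begin{equation}\label{mj}
j=m+n-1 .
\end{equation}
For germs $F,G$ in one variable, let $I(F,G)\subset\C\{x_1,x_2\}$ be the ideal generated by
\[ \frac{F(x_1)-F(x_2)}{x_1-x_2}\qquad\mbox{and}\qquad\frac{G(x_1)-G(x_2)}{x_1-x_2}, \]
and let $\mu(F,G)$ be its codimension. If $G=x^{2n}/(2n)$, the second generator defines the lines $x_2=\zeta x_1$ with $\zeta^{2n}=1$, $\zeta\neq1$. By additivity of intersection multiplicities,
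\begin{equation}\label{mu}
\mu\Big(F,\frac{x^{2n}}{2n}\Big)=\sum_{\zeta^{2n}=1,\ \zeta\neq1}\Big(\ord\big(F(x)-F(\zeta x)\big)-1\Big).
\end{equation}
The following criterion is due to Christopher and Lynch \cite{CL}. Its relation with singularities of the curve $(F,G)$ is exploited in \cite{BZ}.

\begin{lemma}\label{lemmu}
The origin of {\rm(\ref{lie})} is a weak focus of order at least $N$ if and only if $F'(0)=G'(0)=0$, $G''(0)>0$ and $\mu(F,G)\geq2N$.
\end{lemma}
{\em Proof.} The first conditions say that the origin is singular with eigenvalues $\pm i\beta\neq0$. A change of the variable $x$ multiplies both generators by a unit, so we may assume $G=x^2/2$. Then (\ref{mu}) and Lemma \ref{lemodd} with $n=1$ give $\ord\Delta=\mu(F,G)+1$. \bbox

We also need the Li\'enard form for nearby fields, but only at the level of jets.

\begin{lemma}\label{lemjet}
Let $\omega_0=(y-F)\,dy+dG$ be given by {\rm(\ref{nf})} with $n\geq2$, and let $J\geq1$. Let $\omega_i\to\omega_0$ with $\omega_i(0)=0$. For large $i$, the form $\omega_i$ has the same $J$--jet as
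\[ U_i\,\Psi_i^*\big((y-F_i)\,dy+dG_i\big), \]
where $U_i$ is a unit, $\Psi_i$ is an analytic diffeomorphism fixing the origin, and the $J$--jets of $F_i$ and $G_i'$ tend to those of $F$ and $G'$.
\end{lemma}
{\em Proof.} Consider the map that sends the jets of $(\Psi,U,\tilde F,\tilde G')$, with $\tilde F(0)=\tilde G'(0)=0$, to the $J$--jet of $U\Psi^*((y-\tilde F)\,dy+d\tilde G)$. It suffices to show that it is a submersion at $({\rm id},1,F,G')$ into the space of $J$--jets of forms vanishing at the origin.

Let $1\leq l\leq J$. Vary $\Psi$ in the direction $Z\partial_y$ and $U$ in the direction $u$, where $Z$ and $u$ are homogeneous of degrees $l$ and $l-1$. Vary $\tilde F$ by $\alpha x^l$ and $\tilde G'$ by $\beta x^l$. The linear part of $\omega_0$ is $y\,dy$, so the resulting variation is
\[ (yZ_x+\beta x^l)\,dx+(Z+yZ_y+yu-\alpha x^l)\,dy+\mbox{terms of degree}>l . \]
We can prescribe the coefficient of $dx$ by choosing $Z$ and $\beta$, and then that of $dy$ by choosing $u$ and $\alpha$. Hence the differential is onto. \bbox

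We now prove the four statements.

\medskip

(i) Put $\tilde F=F+\varepsilon x^2$, with $\varepsilon$ small and $a_2+\varepsilon\neq0$. Put $\tilde G=G+\varepsilon'\tilde F$, with $\varepsilon'$ small and $\varepsilon'(a_2+\varepsilon)>0$. Then $\tilde F'(0)=\tilde G'(0)=0$, $\tilde G''(0)>0$ and $I(\tilde F,\tilde G)=I(\tilde F,G)$.

Apply (\ref{mu}) to $\tilde F$. Each $\zeta\neq\pm1$ contributes $1$, and $\zeta=-1$ contributes $j-1$. By (\ref{mj}),
\[ \mu(\tilde F,\tilde G)=(2n-2)+(j-1)=m+3n-4 . \]
Lemmas \ref{lemmu} and \ref{lemhopf} give the first assertion.

For the second, let $N\leq\mathcal{L}(n)$. By Lemma \ref{lemrot} there is a system $\dot u=v-F_*(u)$, $\dot v=-G_*'(u)$ with $N$ hyperbolic limit cycles, $\deg F_*\leq n-1$ and $\deg G_*'\leq2n-2$. Lemma \ref{lemunf} gives a small perturbation $\X_1$ of $\X_0$ with $\lfloor(m-1)/2\rfloor$ small limit cycles of odd multiplicity. It has the form
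\[ \dot x=y+\OO(x^n),\qquad \dot y=\OO(x^{2n-1})+y\,\OO(x^{n-1}). \]
Put $\rho=\tau^4$ and $\sigma=\tau^{4n-1}$, and add to $\X_1$ the field
\[ -\sigma F_*(x/\rho)\,\partial_x-\sigma^2\rho^{-1}G_*'(x/\rho)\,\partial_y . \]
Its coefficients are $\OO(\tau^2)$, so the cycles of $\X_1$ persist. Put $x=\rho u$, $y=\sigma v$ and multiply the field by $\rho/\sigma$. Since $\rho^n/\sigma=\tau$, we obtain
\[ \dot u=v-F_*(u)+\OO(\tau),\qquad \dot v=-G_*'(u)+\OO(\tau). \]
This gives $N$ further limit cycles, which tend to the origin as $\tau\to0$.

\medskip

(ii) The odd number $j$ is a multiple of $k$, so $k$ is odd and divides $n$. Write $F(x)=\hat F(x^k)$. Then $\omega_0$ is the pull--back by $(x^k,y)$ of the form
\[ (v-\hat F(u))\,dv+k^{-1}u^{2n/k-1}du , \]
which vanishes at the origin. Apply Lemmas \ref{lempull} and \ref{lemhopf}.

\medskip

(iii) By (\ref{mu}), $\mu_0:=\mu(F,G)=2\delta<\infty$. Suppose that $\omega_i\to\omega_0$, where each $\omega_i$ has a weak focus of order at least $N$ at the origin. Apply Lemma \ref{lemjet} with $J\geq\max(2N,\mu_0+2)$. The system defined by $(F_i,G_i)$ also has a weak focus of order at least $N$. By Lemma \ref{lemmu}, $\mu(F_i,G_i)\geq2N$.

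Let $\mathfrak{m}$ be the maximal ideal of $\C\{x_1,x_2\}$. By semicontinuity of the rank, $I(F_i,G_i)+\mathfrak{m}^{\mu_0+1}$ has codimension at most $\mu_0$ for large $i$. Nakayama's lemma then gives $\mathfrak{m}^{\mu_0}\subset I(F_i,G_i)$, so $\mu(F_i,G_i)\leq\mu_0$. Hence $N\leq\delta$.

\medskip

(iv) We saw that $k$ divides $n$ and $j$. By (\ref{mj}) it divides $\gcd(n,m-1)$. Conversely, take $F=a\,x^{m+n-1}$ with $0<na^2<4$. By Lemma \ref{lemodd} this is a focus with invariants $n$ and $m$. Since $m+n-1$ is odd, $k=\gcd(2n,m+n-1)=\gcd(n,m-1)$. \bbox

\subsection*{Proof of Theorem \ref{thV}.}

By Lemma \ref{lemhopf}, it suffices to show that $\X_0$ is a limit of centers. A spiralling orbit meets every ray at points accumulating at the origin. This gives the following principle.
\begin{itemize}
\item[$(*)$] A function that is analytic in the polar coordinates $(r,\theta)\in\R\times\mathcal{S}^1$ near $r=0$, and is constant along one spiralling orbit, is constant.
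\end{itemize}

In case (iii), $\eta(0)=0$. Otherwise $\eta$, and hence $\omega_0$, would have a non-constant analytic first integral, contrary to $(*)$. So Lemma \ref{lempull} applies.

In case (ii), write $\X_0=h\Y$ with $h(0)=0$. Then $\Y(0)=0$, since otherwise an orbit of $\X_0$ would reach the origin with a definite tangent. So Lemma \ref{lemfac} applies.

It remains to prove (i).

\medskip

{\em Factorization of $V_0$.} The real zero set of $V_0$ is invariant under the flow. By $(*)$, $V_0$ has no real zero near the origin except possibly the origin itself. A complex branch that is invariant under conjugation contains real points other than the origin. Therefore the irreducible complex factors of $V_0$ come in pairs of distinct conjugate factors, and
\[ V_0=UfW,\qquad f=\prod_{i=1}^s|f_i|^2,\qquad W=\prod_{i=1}^s|f_i|^{2\nu_i-2}. \]
Here $U$ is a real unit, $\nu_i\geq1$, and $f_1,\bar f_1,\dots,f_s,\bar f_s\in\C\{x,y\}$ define the distinct branches. For now we allow $s=0$.

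We use the following theorem of Cerveau and Mattei \cite{CM}. If $\omega$ is a holomorphic $1$--form, $\prod\phi_i^{\nu_i}$ is a factorization into distinct irreducible germs, and $\omega/\prod\phi_i^{\nu_i}$ is closed, then this form equals
\[ \sum c_i\,\frac{d\phi_i}{\phi_i}+d\Big(\frac{\psi}{\prod\phi_i^{\nu_i-1}}\Big) \]
for some constants $c_i$ and some holomorphic germ $\psi$. Taking real parts, we find $\lambda_i\in\C$ and a real analytic $g$ such that
\begin{equation}\label{H0}
\omega_0=UfW\,dH_0,\qquad H_0=\frac{g}{W}+\sum_i\re(\lambda_i\log f_i).
\end{equation}

\medskip

{\em The deformation.} For $t\in\R$ put $h=W+tg$ and
\[ \Omega=fh\sum_i\re\Big(\lambda_i\frac{df_i}{f_i}\Big)+f\,dg-g\,f\,\frac{dW}{W}. \]
For $t=0$ this is $\omega_0/U$. The denominators cancel, so $\Omega$ is a polynomial in $t$, $\lambda_i$, $f_i$, $g$, their conjugates and their first derivatives. It therefore depends continuously on these data, and we may perturb them freely, with $f$, $W$ and $h$ recomputed from them. The perturbed $f_i$ need not vanish at the origin.

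For $t\neq0$ we have $t^{-1}h\,d\log(h/W)=dg-g\,dW/W$. Hence
\begin{equation}\label{Ht}
\Omega=fh\,dH,\qquad H=\frac1t\log|h|+\sum_i\re(\kappa_i\log f_i),\qquad \kappa_i=\lambda_i-\frac{2(\nu_i-1)}{t}.
\end{equation}
Let $\ell_i:\R^2\to\C$ be the linear part of $f_i$, and let $w=\ord W$. We distinguish four cases.

\medskip

{\em Case 1: some $\ell_i$, say $\ell_1$, is not invertible.} Take a small $t\neq0$. Add small constants to $f_2,\dots,f_s$ and to $g$, so that $f_2,\dots,f_s$ and $h$ are units. Change $\lambda_1$ slightly so that $\kappa_1\neq0$. By (\ref{Ht}), $\Omega$ is a unit times
\[ |f_1|^2\big(\re(\kappa_1\,df_1/f_1)+d\psi\big) \]
with $\psi$ real analytic. Put $\Phi=f_1e^{\psi/\kappa_1}:(\R^2,0)\to(\C,0)$. Then $\Omega$ is a unit times $\re(\kappa_1\bar\Phi\,d\Phi)$, which is the pull--back by $\Phi$ of a linear form. Since $D\Phi(0)$ is not invertible, Lemma \ref{lempull} applies.

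\medskip

From now on all the $\ell_i$ are invertible. Then each $f_i/r$ is analytic in $(r,\theta)$ and has no zeros near $r=0$, and the leading form of $W$ is positive definite.

\medskip

{\em Case 2: $w>0$ and $g(0)=0$.} Let $\gamma=\ord g$. We claim that, if $\gamma<w$, the leading form $g_\gamma$ does not change sign. Suppose that it is positive on a ray $\theta=\theta_+$ and negative on a ray $\theta=\theta_-$. Fix a determination of $H_0$ on the universal cover of the punctured disc. On the lifts $\theta=\theta_\pm$ of the two rays, the logarithmic terms in (\ref{H0}) are $\OO(|\log r|)$, whereas $g/W$ behaves like $\pm r^{\gamma-w}$ times a positive constant. So $H_0\to\pm\infty$ on $\theta=\theta_\pm$ as $r\to0$. But a spiralling orbit has arcs, arbitrarily close to the origin, whose lifts join these two lines, and $H_0$ is constant on them. This contradiction proves the claim.

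Since $w$ is even, it follows that $\gamma\geq2$. If $w=2$, then $h=W+tg$ has a non-degenerate minimum at the origin for all small $t$. If $w\geq4$, the quadratic part of $g$ is semidefinite, possibly zero. We make it definite by adding a small multiple of $x^2+y^2$ to $g$. In both situations we can fix a small $t\neq0$ such that $h(0)=0$ and $h$ has a non-degenerate extremum at the origin.

Now replace each $f_i$ by $f_i+c$, with $c\neq0$ small. This changes $W$ into some $W_c$. Replace $g$ by $g+(W-W_c)/t$, so that $h$ does not change. As $c\to0$ these data tend to the previous ones. By (\ref{Ht}), $\Omega$ is now a unit times $d(he^{\psi})$, where $\psi=t\sum\re(\kappa_i\log(f_i+c))$ is analytic. So the origin is a non-degenerate center.

\medskip

{\em Case 3: $s\geq3$.} Take a small $t\neq0$ and add a small constant to $g$ so that $h(0)\neq0$. Change the $\lambda_i$ and the linear parts of the $f_i$ slightly, so that Lemma \ref{lemquad} provides numbers $z_i\neq0$. The function
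\[ H_\infty=\sum_i\re\big(\kappa_i\log(1+z_i\ell_i)\big)=-\tfrac12q_z+\cdots \]
then has a non-degenerate extremum at the origin.

Replace $f_i$ by $f_i+\rho/z_i$, with $\rho>0$ small. As $\rho\to0$, the function $h(\rho x,\rho y)$ tends to a nonzero constant, and $f_i(\rho x,\rho y)/\rho$ tends to $\ell_i+1/z_i$. So $H(\rho x,\rho y)$ tends to $H_\infty$ in $\mathcal{C}^2$ near the origin, up to an additive constant. Hence $H$ has a non-degenerate extremum at a point at distance $o(\rho)$ from the origin, where $fh\neq0$. By (\ref{Ht}) this point is a non-degenerate center.

\medskip

{\em Case 4: $s\leq2$, and either $w=0$ or $g(0)\neq0$.} We show that the focus is exceptional. First, $s\geq1$, since otherwise $H_0=g$ would contradict $(*)$. The form $\omega_0/U$ has order at least $2s-1$, and its part of degree $2s-1$ is
\begin{equation}\label{lead}
\prod_i|\ell_i|^2\,\sum_i\re\Big(\mu_i\frac{d\ell_i}{\ell_i}\Big),
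\end{equation}
where $\mu_i=\lambda_i$ if $w=0$, and $\mu_i=-2(\nu_i-1)g(0)$ if $w>0$.

This part is not zero. If $w>0$, its value on $x\partial_x+y\partial_y$ is $-w\,g(0)\prod|\ell_i|^2\neq0$. If $w=0$ and (\ref{lead}) vanished, then $\sum\re(\lambda_i\log\ell_i)$ would be constant. Up to a constant we would have
\[ H_0=g+\sum_i\re\big(\lambda_i\log(f_i/\ell_i)\big),\qquad f_i/\ell_i=1+\OO(r). \]
This would be a non-constant, single--valued first integral, analytic in $(r,\theta)$, contrary to $(*)$.

So the order of the focus is $2s-1$. If $s=1$, the linear part $\re(\mu_1\bar\ell_1\,d\ell_1)$ is non-degenerate, contrary to the hypothesis. Hence $s=2$ and the order is $3$. The four branches $f_1,\bar f_1,f_2,\bar f_2$ are smooth with non-real tangents, because the $\ell_i$ are invertible. The focus is therefore exceptional.

Thus a focus that is not exceptional falls under Case 1, 2 or 3, and it is a limit of centers. \bbox

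\begin{thebibliography}{99}

\bibitem{AG} {\sc M.J. \'Alvarez and A. Gasull}, {\em Generating limit cycles from a nilpotent critical point via normal forms}, J. Math. Anal. Appl. {\bf 318} (2006), 271--287.

\bibitem{BM} {\sc M. Berthier and R. Moussu}, {\em R\'eversibilit\'e et classification des centres nilpotents}, Ann. Inst. Fourier {\bf 44} (1994), 465--494.

\bibitem{BZ} {\sc M. Borodzik and H. \.Zo\l\c{a}dek}, {\em Small amplitude limit cycles for the polynomial Li\'enard system}, J. Differential Equations {\bf 245} (2008), 2522--2533.

\bibitem{Ca} {\sc E. Calabi}, {\em Linear systems of real quadratic forms}, Proc. Amer. Math. Soc. {\bf 15} (1964), 844--846.

\bibitem{CM} {\sc D. Cerveau and J.-F. Mattei}, {\em Formes int\'egrables holomorphes singuli\`eres}, Ast\'erisque {\bf 97}, 1982.

\bibitem{CL} {\sc C. Christopher and S. Lynch}, {\em Small-amplitude limit cycle bifurcations for Li\'enard systems with quadratic or cubic damping or restoring forces}, Nonlinearity {\bf 12} (1999), 1099--1112.

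\bibitem{DR} {\sc F. Dumortier and R. Roussarie}, {\em Birth of canard cycles}, Discrete Contin. Dyn. Syst. Ser. S {\bf 2} (2009), 723--781.

\bibitem{DRS} {\sc F. Dumortier, R. Roussarie, J. Sotomayor and H. \.Zo\l\c{a}dek}, {\em Bifurcations of planar vector fields. Nilpotent singularities and Abelian integrals}, Lecture Notes in Math. {\bf 1480}, Springer, 1991.

\bibitem{GGG} {\sc I.A. Garc\'{\i}a, H. Giacomini and M. Grau}, {\em Generalized Hopf bifurcation for planar vector fields via the inverse integrating factor}, J. Dynam. Differential Equations {\bf 23} (2011), 251--281. Statement numbers refer to arXiv:0902.0681.

\bibitem{GS} {\sc A. Gasull and P. Santana}, {\em A note on Hilbert 16th problem}, Proc. Amer. Math. Soc. {\bf 153} (2025), 669--677.

\bibitem{Gu} {\sc A. Gulkanov}, {\em A solution of the Hilbert--Arnold problem}, preprint, arXiv:2612.11525.

\bibitem{HR} {\sc M. Han and V.G. Romanovski}, {\em Limit cycle bifurcations from a nilpotent focus or center of planar systems}, Abstr. Appl. Anal. (2012), Article ID 720830.

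\bibitem{LL} {\sc Y. Liu and F. Li}, {\em A kind of bifurcation of limit cycle from nilpotent critical point}, arXiv:1601.02826.

\bibitem{Lo} {\sc F. Loray}, {\em A preparation theorem for codimension-one foliations}, Ann. of Math. {\bf 163} (2006), 709--722; arXiv:math/0402411.

\bibitem{Lu} {\sc E. Lundberg}, {\em A quartic lower bound for the Hilbert number}, preprint, arXiv:2612.01169.

\bibitem{OAI} {\sc OpenAI}, {\em Uniform bounds for planar polynomial limit cycles}, preprint, September 2026, github.com/openai/math.

\bibitem{Rou} {\sc R. Roussarie}, {\em Bifurcation of planar vector fields and Hilbert's sixteenth problem}, Progress in Mathematics {\bf 164}, Birkh\"auser, 1998.

\bibitem{Shi} {\sc S. Shi}, {\em A concrete example of the existence of four limit cycles for plane quadratic systems}, Sci. Sinica {\bf 23} (1980), 153--158.

\bibitem{SZ} {\sc E. Str\'o\.zyna and H. \.Zo\l\c{a}dek}, {\em The analytic and formal normal form for the nilpotent singularity}, J. Differential Equations {\bf 179} (2002), 479--537.

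\bibitem{Zo} {\sc H. \.Zo\l\c{a}dek}, {\em The classification of reversible cubic systems with center}, Topol. Methods Nonlinear Anal. {\bf 4} (1994), 79--136.

\end{thebibliography}

\end{document}
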